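\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\title{Singularity-free pulse reverse-engineering beyond the rotating-wave approximation with optimal tracking error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single real field that steers a closed or open two-level system along a prescribed trajectory, for a given transition frequency and with all counter-rotating terms retained.
In general, no bounded field can follow the trajectory at every instant.
The field obtained here is continuous and keeps the Bloch vector exactly in the prescribed direction outside short, adjustable windows.
It allows angular speeds up to the transition frequency, a threshold that cannot be raised.
Narrow windows lower the population error of a closed system from first to second order in the coupling.
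In the many-cycle limit, with or without dissipation, we determine the smallest population error of any field with a given peak amplitude, and show that the construction attains it.
The method also converts any rotating-wave gate whose Rabi frequency stays below the transition frequency into an exact one.
\end{abstract}

Shaped electromagnetic pulses are the main tool for preparing and processing quantum states.
Adiabatic passage, its shortcuts \cite{STA} and most other analytic designs rely on the rotating-wave approximation (RWA), which requires a Rabi frequency far below the transition frequency.

Experiments on nitrogen-vacancy centers \cite{Fuchs,Scheuer} and fluxonium qubits \cite{Rower} now operate outside this regime.
Counter-rotating errors can be reduced by numerical optimization \cite{Scheuer}, by commensurate timing \cite{Rower}, or order by order in a Magnus--Taylor expansion \cite{Zeuch,Zwanenburg,Bendersky}.
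For closed systems, Barnes and Das Sarma \cite{Barnes} and Li \textit{et al.} \cite{Li} generate exact single-axis pulses from an auxiliary function subject to a differential inequality. That function describes the motion along the drive axis, and the population history follows from it.
Ib\'a\~nez \textit{et al.} \cite{Ibanez15} observed that prescribing the populations for a given transition frequency typically makes the field singular.
They cancelled the singularities of few-cycle pulses by redesigning the transition frequency, and used numerical minimization for many cycles.
For an open qubit, the states reachable with one field have been characterized \cite{Pechen}, which is a question about end points.

Control of the entire path by reverse-engineering is well developed within the RWA, for populations \cite{Golubev,Medina}, phases \cite{RanPRA,Fagundes,Costa25} and gates \cite{Costa26}.
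Ran \textit{et al.} \cite{Ran} proposed an extension to strong coupling for closed and open systems.
As explained below, their field generically diverges twice per carrier cycle and omits one counter-rotating quadrature, and tracking at every instant is in general impossible.
In this Letter, we solve the problem for the same model.
We give a field that is free of singularities, together with the exact solution that it generates and explicit error bounds.
We then prove lower bounds, valid for every field, which show that the remaining error is optimal.
All results are analytic.

The system is described by ($\hbar=1$)
\begin{equation}\label{H}
\hat H(t)=\tfrac12\left[\omega_0(t)\hat\sigma_z+f(t)\hat\sigma_x\right],
\end{equation}
where the transition frequency $\omega_0>0$ is a given $C^1$ function and the real field $f$ is the only control.
In the notation of Ref.~\cite{Ran}, $f=2\Omega_R\cos\varphi$.
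As there, we include dephasing at rate $\gamma$ and thermal noise at rate $\Gamma$ with photon number $\bar n$.
Put $\Gamma_1=2\Gamma(2\bar n+1)$, $\Gamma_2=\gamma+\Gamma_1/2$ and $\delta=\Gamma_2-\Gamma_1$.
The laboratory Bloch vector $\bm r=(x,y,z)$ obeys
\begin{equation}\label{Bloch}
\dot x=-\omega_0y-\Gamma_2x,\qquad
\dot y=\omega_0x-fz-\Gamma_2y,\qquad
\dot z=fy-\Gamma_1z-2\Gamma .
\end{equation}
The target $(u,v,w)$ is prescribed in a frame rotated about $z$ by a phase $\varphi(t)$. As in Ref.~\cite{Ran}, this phase is an output of the design.

Perfect tracking would require
\begin{equation}\label{exact}
f\,(v\cos\varphi+u\sin\varphi)=\dot w+\Gamma_1w+2\Gamma .
\end{equation}
Equations (3) and (4) of Ref.~\cite{Ran} give $f=(\dot w+\Gamma_1w+2\Gamma)/(v\cos\varphi)$.
This field has poles, and it solves Eq.~(\ref{exact}) only if the term $u\sin\varphi$ is dropped.
No other formula can remove the difficulty completely.
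Consider a closed system that goes from $w=-1$ to $w=1$ with $\dot w>0$ in between, such as the logistic inversion $w=\tanh(\alpha t/2)$ of Ref.~\cite{Ran}.
If a bounded field gave $z=w$, then $fy=\dot w$ would prevent $y$ from vanishing, and $x$ would be strictly monotonic.
This contradicts $x^2\le1-w^2\to0$ at both ends.

The state must therefore be allowed to leave the target near the zeros of $y$.
We write the target on $[0,T]$ as
$(u,v,w)=\ell_d(\sin\theta\cos\psi,\sin\theta\sin\psi,\cos\theta)$,
where $\theta$ and $\psi$ are real $C^2$ functions. Passage through the poles is allowed.
The length cannot be chosen freely, because every field satisfies
\begin{equation}\label{purity}
\tfrac12\,d|\bm r|^2/dt=-\Gamma_2|\bm r|^2+\delta z^2-2\Gamma z .
\end{equation}
Accordingly, $\ell_d$ solves $\dot\ell_d=-(\Gamma_2-\delta\cos^2\theta)\ell_d-2\Gamma\cos\theta$, and we assume $0<\ell_d\le1$.
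The Rabi frequency that the RWA would assign to the polar motion is
\begin{equation}\label{Od}
\Omega_d=\dot\theta+(\delta\cos\theta-2\Gamma/\ell_d)\sin\theta ,
\qquad\text{so that}\qquad
\dot w+\Gamma_1w+2\Gamma=-\ell_d\Omega_d\sin\theta .
\end{equation}
We assume that the drive starts from zero, $\Omega_d(0)=0$, or that the initial state lies on the $z$ axis.

We look for the true state in the form
\begin{equation}\label{ansatz}
\bm r=\ell\,R_x(\beta)\,\bm m,\qquad
\bm m=(\sin\theta\cos\chi,\ \sin\theta\sin\chi,\ \cos\theta),
\end{equation}
where $R_x(\beta)$ is the rotation by $\beta$ about the drive axis.
With $\varphi=\chi-\psi$, the unit vector $\bm m$ is the target direction seen in the laboratory.
Treating such a rotation angle as a new control is Goh's transformation \cite{Goh}, which also appears in dressed shortcuts \cite{Ibanez12,Baksic,Li} and in Ref.~\cite{Pechen}.
The new step is to choose $\beta$ so that it absorbs every singularity and vanishes elsewhere.

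Take a $C^1$ function $j(t,\chi)$, $2\pi$-periodic in $\chi$, such that the window function $h=1-jm_y$ lies in $[0,1]$. Define
\begin{equation}\label{defs}
c=m_y\sin\beta+m_z\cos\beta,\quad
\kappa=\delta c-\frac{2\Gamma}{\ell},\quad
Q=\dot\theta+\kappa\sin\theta\cos\beta,\quad
\mu=-jQ\cos\chi .
\end{equation}
The control field is determined by
\begin{subequations}\label{main}
\begin{align}
\omega_0\sin\beta&=hQ\cos\chi,\qquad |\beta|<\pi/2,\label{beta}\\
\dot\chi&=\omega_0\cos\beta+\kappa m_x\sin\beta-\mu m_z,\label{chi}\\
\dot\ell&=(\kappa c-\Gamma_2)\ell,\label{ell}\\
f&=\dot\beta-Q\sin\chi+\mu m_x+\kappa m_z\sin\beta .\label{field}
\end{align}
\end{subequations}
Here $\ell(0)=\ell_d(0)$, and $\chi(0)$ is fixed by the initial state. If that state lies on the $z$ axis, we take $\chi(0)=\pi/2$.

\textit{Suppose that $|\dot\theta|<\omega_0$ and $|\delta|\le\omega_0$ on $[0,T]$.
Then Eqs.~(\ref{main}) have a unique solution, which extends to $T$ unless $\ell$ reaches zero.
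The field $f$ is continuous, and Eq.~(\ref{ansatz}) is the exact solution of Eq.~(\ref{Bloch}) with the given initial state.
Its direction differs from the target by at most $|\beta|$, and coincides with the target whenever $h=0$.}

To verify this, put $p=f-\dot\beta$ and $\bm b=R_x(-\beta)\bm e_z=(0,\sin\beta,\cos\beta)$, so that $c=\bm b\cdot\bm m=z/\ell$.
For $\bm s=R_x(-\beta)\bm r=\ell\bm m$, Eq.~(\ref{Bloch}) is equivalent to
\begin{equation}\label{dressed}
\dot{\bm s}=(p\,\bm e_x+\omega_0\bm b)\times\bm s-\Gamma_2\bm s+(\delta\,\bm b\cdot\bm s-2\Gamma)\,\bm b .
\end{equation}
Its radial part is Eq.~(\ref{ell}).
Its tangential part is $\dot{\bm m}=\bm B\times\bm m$, with $\bm B=p\,\bm e_x+\omega_0\bm b+\kappa\,\bm m\times\bm b$ and
\[
\bm m\times\bm b=(m_y\cos\beta-m_z\sin\beta,\ -m_x\cos\beta,\ m_x\sin\beta).
\]
On the other hand, differentiating the definition of $\bm m$ gives $\dot{\bm m}=\bm B'\times\bm m$, with
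\[
\bm B'=\dot\theta\,(-\sin\chi,\cos\chi,0)+\dot\chi\,\bm e_z+\mu\bm m
\]
for any $\mu$.
The $x$, $y$ and $z$ components of $\bm B=\bm B'$ are Eqs.~(\ref{field}), (\ref{beta}) and (\ref{chi}), respectively.

It remains to solve Eq.~(\ref{beta}). After division by $\cos\beta$ it reads $G(\beta)=0$, where
\begin{equation}\label{G}
G=\frac{\omega_0\sin\beta-A}{\cos\beta}-h\kappa m_x,\qquad
\frac{\partial G}{\partial\beta}=\frac{\omega_0-A\sin\beta}{\cos^2\beta}-h\delta\,m_x(m_y\cos\beta-m_z\sin\beta),
\end{equation}
and $A=h\dot\theta\cos\chi$.
Since $|A|<\omega_0$, we have $G\to\pm\infty$ as $\beta\to\pm\pi/2$.
The first term of $\partial G/\partial\beta$ is at least $\omega_0/(1+|\sin\beta|)>\omega_0/2$.
The second contains the product of two components of the unit vector $R_x(\beta)\bm m$, so its modulus is at most $|\delta|/2$.
Hence there is exactly one root $\beta(t,\chi,\ell)$, and it is $C^1$ by the implicit function theorem.
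Equations (\ref{chi}) and (\ref{ell}) then form a $C^1$ system for $\ell>0$, periodic in $\chi$ and of at most linear growth in $\ell$.
This proves existence, uniqueness and the continuity of $f$.
Finally, $\Omega_d\cos\chi=0$ at $t=0$, so $\beta(0)=0$ and the initial state is correct.

The speed condition is the best one that can hold for all targets.
In a closed system, $|\dot x|\le\omega_0\sqrt{1-x^2}$ for every field.
A state starting at $\bm e_x$ therefore stays within the angle $\int\omega_0\,dt$ of it, which is a known speed limit \cite{Hegerfeldt}.
For each $C>1$ there is a target from $\bm e_x$ to a pole, at rest at both ends, with $|\dot\theta|<C\omega_0$ and $\int_0^T\omega_0\,dt<\pi/2$.
No field reaches even its end point.

As a first application, we take population transfer in a closed system, $\gamma=\Gamma=0$ and $\ell=1$.
Then $\kappa=0$ and $Q=\dot\theta$, so $\beta$ is explicit and only the scalar equation for $\chi$ has to be integrated.
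If $\dot\theta(T)=0$, the final state is reached exactly.
Choose a width $\eta>0$ and
\begin{equation}\label{window}
h=W(m_y/\eta),\qquad W(\xi)=\left[\max(0,1-\xi^2)\right]^2 .
\end{equation}
The function $j=(1-h)/m_y$ is $C^1$, and elementary maximization gives $|\xi W|\le0.29$, $|(1-W)/\xi|\le1.09$ and $|W'|\le1.54$.
The full Bloch vector equals the target whenever $|m_y|\ge\eta$.
Let $k=\max_t|\dot\theta|/\omega_0<1$.
From $z-w=m_y\sin\beta-(1-\cos\beta)m_z$ and $|\sin\beta|\le hk$, we obtain at all times
\begin{equation}\label{upper}
|z-w|\le0.29\,\eta k+k^2 .
\end{equation}
This bound does not grow with the duration of the pulse.

Now let $3k\le\eta\le1$. Then $\cos\beta>0.94$ and $|\mu|\le1.09|\dot\theta|/\eta<0.37\omega_0$, so that $\omega_0/2<\dot\chi<1.37\omega_0$.
Away from the poles there are thus two windows per carrier cycle, and they occupy a fraction $O(\eta/|\sin\theta|)$ of it.
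Differentiating Eq.~(\ref{beta}) and using $|\dot m_y|\le|\dot\chi|+|\dot\theta|<1.71\omega_0$ in Eq.~(\ref{field}) gives
\begin{equation}\label{amp}
|f|\le\frac{7|\dot\theta|}{\eta}+1.1\left|\frac{d}{dt}\frac{\dot\theta}{\omega_0}\right| .
\end{equation}
For $\eta=3k$, the population error is below $2k^2$, whereas the ripple left by a sinusoidal pulse is of first order in $k$.

The opposite choice, $h=1$, leads to a field that works for all initial states at once, and hence to quantum gates.
Let $\hat V(t)$ be the propagator of any RWA protocol $\frac12(\Omega_1\hat\sigma_x+\Omega_2\hat\sigma_y+\Delta\hat\sigma_z)$ with $C^1$ coefficients and $\Omega_1^2+\Omega_2^2<\omega_0^2$.
Put $\Omega_x+i\Omega_y=(\Omega_1+i\Omega_2)e^{i\varphi}$ and
\begin{equation}\label{gate}
\beta=\arcsin(\Omega_y/\omega_0),\qquad
\dot\varphi=\omega_0\cos\beta-\Delta,\qquad
f=\Omega_x+\dot\beta .
\end{equation}
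\textit{Then $\hat U=e^{-i\beta\hat\sigma_x/2}e^{-i\varphi\hat\sigma_z/2}\hat V$ solves the Schr\"odinger equation for Eq.~(\ref{H}) exactly.}
Indeed, $e^{-i\varphi\hat\sigma_z/2}\hat V$ has angular velocity $(\Omega_x,\Omega_y,\Delta+\dot\varphi)=\Omega_x\bm e_x+\omega_0\bm b$.
The remaining factor turns $\bm b$ into $\bm e_z$ and adds $\dot\beta\,\bm e_x$.
If $\varphi(0)=0$ and the envelope vanishes at both ends, then $\hat U(0)=1$ and $\hat U(T)=e^{-i\varphi(T)\hat\sigma_z/2}\hat V(T)$.
The gate is therefore exact in the frame $\varphi$. Free precession for less than one period makes it exact in the laboratory frame, up to a global phase.

For a real envelope, $\Omega_1=\Omega$ and $\Omega_2=0$, Eq.~(\ref{gate}) becomes
\begin{equation}\label{real}
f=2\Omega\cos\varphi+\frac{\dot g\sin\varphi-g\Delta\cos\varphi}{\sqrt{1-g^2\sin^2\varphi}},\qquad
\dot\varphi=\omega_0\sqrt{1-g^2\sin^2\varphi}-\Delta,
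\end{equation}
with $g=\Omega/\omega_0$.
This is an all-order counterpart of the derivative and detuning corrections of Refs.~\cite{Motzoi,Zwanenburg,Bendersky}.
For resonant Rabi oscillations with constant parameters it gives the Jacobi function $f=2\Omega\,\mathrm{cn}(\omega_0t,g)$. Elliptic waveforms of this kind are known from minimum-energy control \cite{DAlessandro}.

Equation (\ref{gate}) needs only $|\Omega_y|<\omega_0$ along the solution, so particular targets can be run much faster.
The logistic inversion corresponds to $\Delta=0$ and $\Omega=(\alpha/2)/\cosh\xi$, with $\xi=\alpha t/2$.
For constant $\omega_0$ and $\varphi(0)=0$ we have $|\varphi|\le\omega_0|t|$, and hence
\[
|\Omega_y|/\omega_0\le|\xi|/\cosh\xi\le|\xi|/(1+\xi^2/2)\le1/\sqrt2 .
\]
Moreover, $\beta\to0$ as $t\to\pm\infty$.
Thus Eq.~(\ref{real}) gives a smooth pulse with exactly complete inversion for every value of $\alpha/\omega_0$.

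We turn next to the open system, where the windows also affect the purity.
The difference $D=\ell-\ell_d$ obeys
\begin{equation}\label{D}
\dot D=-(\Gamma_2-\delta c^2)D+\left[\delta\ell_d(c+\cos\theta)-2\Gamma\right](c-\cos\theta).
\end{equation}
Since $\Gamma_2-\delta c^2=\Gamma_2(1-c^2)+\Gamma_1c^2\ge0$ and $|c-\cos\theta|\le|\bm b-\bm e_z|\le\sqrt2|\sin\beta|$, it follows that
\begin{equation}\label{Dbound}
|D(t)|\le2\sqrt2\,(|\delta|+\Gamma)\int_0^t\frac{h|Q|}{\omega_0}\,dt' .
\end{equation}
This also tells us when $\ell$ stays positive.
Let $\ell_*=\frac12\min_t\ell_d$. As long as $\ell\ge\ell_*$, we have $|Q|\le\bar Q=\max_t|\dot\theta|+|\delta|+2\Gamma/\ell_*$.
The solution therefore exists on all of $[0,T]$, with $\ell\ge\ell_*$, if
\begin{equation}\label{global}
2\sqrt2\,(|\delta|+\Gamma)\,\bar Q\int_0^T\frac{dt}{\omega_0}<\ell_* .
\end{equation}
For pure dephasing no such condition is needed, because $\ell$ decays at most exponentially.

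One may instead require the population of the open system to be exact outside the windows.
Put $\bm s=(R\cos\chi,R\sin\chi,w)$ in Eq.~(\ref{dressed}), with $w$ prescribed and $R$ unknown.
Take $h=W(\sin\chi/\eta)$, and replace $Q$ by $[(\delta\,\bm b\cdot\bm s-2\Gamma)\cos\beta-\dot w-\Gamma_2w]/R$.
The $z$ component becomes $p\sin\chi-\omega_0\cos\chi\sin\beta=-Q$.
It is solved by Eq.~(\ref{beta}) together with $p=-Q(1-h\cos^2\chi)/\sin\chi$, which is regular at $\sin\chi=0$.
The other two components determine $R$ and $\chi$.
The argument following Eq.~(\ref{G}), now with $A=-h\cos\chi\,(\dot w+\Gamma_2w)/R$ and a second term bounded by $|\delta|/R$, gives a unique $\beta$ while $\omega_0R>\max\{|\dot w+\Gamma_2w|,2|\delta|\}$.
During that time $f=p+\dot\beta$ is continuous, and $z=w$ whenever $h=0$.

We now ask whether any other field could do better.
Let $\mathcal E=\max_t|z-w|$, and allow all measurable fields with $|f|\le F$.
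First take a closed system with constant $\omega_0$, and suppose that $\dot w\ge\nu>0$ on an interval of length $T_1$.
With $L=(\omega_0^2+F^2)^{1/2}$ and $\tau=\nu/(FL)$, every such field has
\begin{equation}\label{lower}
\mathcal E\ge\min\left\{\frac{\nu^2}{2FL},\ \nu\Big(\frac{T_1}{2}-\tau\Big)-\frac{F}{\omega_0}\right\}.
\end{equation}
To see this, note that $|\dot y|\le L$.
If $y$ vanishes at a time $t_0$ at least $\tau$ away from both ends, then on $[t_0-\tau,t_0+\tau]$ the function $z$ gains at most $FL\tau^2=\nu\tau$, while $w$ gains at least $2\nu\tau$.
Otherwise $x$ is monotonic on the central interval of length $T_1-2\tau$, and there $z$ gains at most $F\int|y|\,dt\le2F/\omega_0$.
For a transfer with $\nu T_1\sim1$, $\nu\sim\max|\dot\theta|$ and $F\sim\nu/\eta\ll\omega_0$, the bound is of order $\eta k$.
The trade-off in Eqs.~(\ref{upper}) and (\ref{amp}) thus has the optimal scaling.

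For pulses with many cycles, the optimal constant can be found as well, including dissipation.
Fix the target, the rates and $F$. Write $\omega_0=\lambda\varpi(t)$ with a fixed $\varpi>0$, and put $\varrho=\ell_d|\sin\theta|$.
Let $\mathcal E_{\min}$ be the infimum of $\mathcal E$ over all fields with $|f|\le F$, starting on the target.

\textit{Suppose that $F>\frac\pi2|\Omega_d|$ at all times, and that $F>2|\Omega_d|$ whenever $\sin\theta=0$. Then}
\begin{equation}\label{law}
\lim_{\lambda\to\infty}\lambda\,\mathcal E_{\min}=\max_t\frac{\varrho\,\Phi(|\Omega_d|)}{\varpi},\qquad
\Phi(q)=q\arcsin\frac qF-F+\sqrt{F^2-q^2},
\end{equation}
\textit{and fields of the form (\ref{main}) come arbitrarily close to this limit.}

Both halves of the proof use the identity $\Phi(q)=\max_{0\le s\le\pi/2}[qs-F(1-\cos s)]$.
For the lower bound, it suffices to consider fields with $\mathcal E\to0$ along a sequence $\lambda\to\infty$.
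Equation (\ref{purity}) is linear in $|\bm r|^2$ and also holds for the target, so $x^2+y^2=\varrho^2+O(\mathcal E)$.
Fix an interior time $t_*$ with $\varrho>0$.
Near it, the azimuth of $\bm r$ advances at the rate $\omega_0-fxz/(x^2+y^2)=\omega_0+O(1)$.
Hence $y$ vanishes at some $t_0=t_*+O(1/\lambda)$, and $|y|=\varrho|\sin s|+o(1)$ at $t=t_0+s/\omega_0(t_*)$, uniformly for $|s|\le\pi/2$.
By Eqs.~(\ref{Bloch}) and (\ref{Od}), the error $\zeta=z-w$ satisfies
\begin{equation}\label{zeta}
\dot\zeta+\Gamma_1\zeta=fy+\ell_d\Omega_d\sin\theta .
\end{equation}
Integration over $|s|\le s_1\le\pi/2$ gives, with all coefficients taken at $t_*$,
\[
2\omega_0\,\mathcal E\,[1+o(1)]\ge2\varrho\left[|\Omega_d|s_1-F(1-\cos s_1)\right]-o(1).
\]
Maximizing over $s_1$ and $t_*$ proves the lower bound in Eq.~(\ref{law}).

The same equation explains the amplitude threshold.
If $\mathcal E\to0$, then $|y|$ averages to $2\varrho/\pi$ on a short fixed interval about $t_*$, and integrating Eq.~(\ref{zeta}) over that interval requires $2F/\pi\ge|\Omega_d(t_*)|$.
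Below this amplitude the error does not even tend to zero.
The factor is the familiar advantage of a square wave over a sinusoid \cite{Boscain}.

For the upper bound, fix a small $\varepsilon>0$.
Choose a $C^1$ function $q(t)$ with $|\Omega_d|<q\le|\Omega_d|+\varepsilon$, and put $M=F/q$.
Choose also a $C^1$ function $a(t)\in[0,1]$ that vanishes for $|\sin\theta|\le\varepsilon/2$ and equals one for $|\sin\theta|\ge\varepsilon$.
For small $\varepsilon$, compactness gives $M>\pi/2$ everywhere and $M>2$ wherever $a<1$.
Define
\begin{equation}\label{opt}
Y_M(\chi)=\max\{0,\ \chi-M(1-\cos\chi)\}\quad(0\le\chi\le\pi/2),\qquad
h=1-a+\frac{a\,Y_M}{\sin\chi\cos\chi},
\end{equation}
where $Y_M$ is extended as an odd, $\pi$-periodic function. It vanishes near $\chi=\pi/2$.

This window lies in $[0,1]$.
Indeed, $\sin\chi\cos\chi-\chi+M(1-\cos\chi)$ is nonnegative at $\chi=0$ and at $\chi=\pi/2$, and its derivative $\sin\chi\,(M-2\sin\chi)$ can only change from positive to negative.
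Next put $Y=h\sin\chi\cos\chi$. Then
\begin{equation}\label{slope}
0\le1-\partial_\chi Y=2(1-a)\sin^2\chi+a(1-\partial_\chi Y_M)\le M|\sin\chi| .
\end{equation}
Here we used that $1-\partial_\chi Y_M=M|\sin\chi|$ where $Y_M\neq0$. On the intervals where $Y_M=0$ it equals one, and there $M|\sin\chi|>1$ because the maximum of $Y_M$ has been passed.

The function $h$ is Lipschitz, and $j=(1-h)/m_y$, taken as zero where $a=0$, is bounded.
Both are independent of $\lambda$ and piecewise $C^1$, with breaks only at $\chi\in\pi\mathbb Z$ and on the $C^1$ curves $\chi(t)$ that bound the support of $Y_M$.
For large $\lambda$, Eq.~(\ref{global}) holds, and Eqs.~(\ref{main}) and (\ref{Dbound}) give
\[
\beta=O(1/\lambda),\qquad D=O(1/\lambda),\qquad Q=\Omega_d+O(1/\lambda),\qquad \dot\chi=\omega_0+O(1).
\]
The breaks are therefore crossed transversally.
The solution is obtained piece by piece, with $\beta$ continuous and $f$ piecewise continuous.

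Since $\partial_\chi Q=O(\beta)$, we have $\dot Q=O(1+|\dot\beta|)$.
Differentiating Eq.~(\ref{beta}) then yields $\dot\beta=\Omega_d\,\partial_\chi(h\cos\chi)+O(1/\lambda)$.
With $\mu m_x=-Q(1-h)\cos^2\chi/\sin\chi$, Eq.~(\ref{field}) becomes
\begin{equation}\label{fopt}
f=-\Omega_d\,\frac{1-\partial_\chi Y}{\sin\chi}+O(1/\lambda).
\end{equation}
By Eq.~(\ref{slope}), $|f|\le F|\Omega_d|/q+O(1/\lambda)<F$ for large $\lambda$, so the field is admissible.

To evaluate its error, note that $c-\cos\theta=\Omega_dY\sin\theta/\omega_0+O(\lambda^{-2})$.
Because $Y$ is odd and periodic in $\chi$, its primitive $P=\int_0^\chi Y\,d\chi'$ and $\partial_tP$ are bounded.
Along the solution, $\dot P=\omega_0Y+O(1)$, so that $\int_0^tY\,dt'=O(1/\lambda)$.
Equation (\ref{D}) has the form $\dot D=b_1(t)D+b_2(t)Y/\lambda+O(\lambda^{-2})$, with fixed $C^1$ coefficients.
An integration by parts gives $D=O(\lambda^{-2})$, and therefore
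\begin{equation}\label{ripple}
z-w=\frac{\ell_d\Omega_d\sin\theta}{\omega_0}\,Y+O(\lambda^{-2}).
\end{equation}
Where $a=1$, we have $|\Omega_dY|\le q\max_\chi Y_M=\Phi(q)\le\Phi(|\Omega_d|)+\pi\varepsilon/2$.
Where $a<1$, we have $\varrho\le\varepsilon$ and $|Y|\le1/2$.
Letting $\lambda\to\infty$ and then $\varepsilon\to0$ completes the proof of Eq.~(\ref{law}).
The infimum is the same for smooth fields, since mollification preserves $|f|\le F$ and the state depends continuously on $f$ in $L^1$.

These results improve on earlier schemes in several respects.
Compared with Ref.~\cite{Ran}, both counter-rotating quadratures are included, and the field stays finite at the zeros of $\cos\varphi$ and of $v$ for any number of cycles.
Compared with Ref.~\cite{Ibanez15}, the transition frequency need not be engineered and no minimization is required.
Compared with Refs.~\cite{Barnes,Li}, the desired trajectory is itself the input, and dissipation is included.
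Equation (\ref{gate}) involves no truncation, unlike Refs.~\cite{Zeuch,Zwanenburg,Bendersky}, and it applies to RWA gates such as those of Ref.~\cite{Costa26}.

Singular fields in quantum tracking were analyzed in Ref.~\cite{Zhu}, and suspending exact inversion near a singularity is an established idea in nonlinear control \cite{Tomlin}.
Here the passage through the singularity is solved exactly, and Eq.~(\ref{law}) gives its least possible cost.
For $h=1$, Eq.~(\ref{fopt}) reduces at leading order to the RWA pulse $-2\Omega_d\sin\chi$, whose ripple is $\varrho|\Omega_d|/(2\omega_0)$ by Eq.~(\ref{ripple}).
At the same amplitude, $F=2|\Omega_d|$, the optimal coefficient is $\pi/6+\sqrt3-2\approx0.256$ instead of $1/2$.
For $F\gg|\Omega_d|$, the optimal error falls as $\max_t\varrho\,\Omega_d^2/(2F\omega_0)$.

The scheme also has limitations.
Narrow windows need a bandwidth of order $\omega_0/\eta$, so further levels must be far from resonance.
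The dissipator is taken to be independent of the drive, as in Ref.~\cite{Ran}.
The constant in Eq.~(\ref{law}) is asymptotic; at finite coupling, Eqs.~(\ref{upper}), (\ref{amp}) and (\ref{lower}) bound the optimum without determining it.

To summarize, we have derived a singularity-free field that steers closed and open two-level systems along prescribed trajectories without the RWA.
The prescribed direction is followed exactly outside short windows, and deviations cannot in general be avoided.
The admissible speed is optimal, and so is the population error at a given peak amplitude in the many-cycle limit.
The construction also turns RWA pulses into exact single-axis gates, which may be useful for low-frequency superconducting qubits and strongly driven spins.

\end{document}
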